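\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal O}
\newcommand{\poly}{\operatorname{poly}}

\title{Approximation Schemes for Preemptive Scheduling with\\ Batch Setup Times, Release Dates and General Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study preemptive scheduling on identical parallel machines, where the jobs form classes and a machine needs a setup whenever it turns to a new class. Monma and Potts proved this problem NP-hard for makespan, maximum lateness, total weighted completion time and the number of late jobs. Even for makespan, the best published ratio is $4/3+\eps$.

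We treat these objectives together and allow release dates. If the release dates and the steps of the jobs' cost functions use $N$ distinct points in time, we compute a schedule of at most the optimal cost on machines of speed $1+\eps$, in time $F(\eps,N)$ times a fixed polynomial. The cost functions are otherwise arbitrary, and each job may have its own bound on parallel execution. Without extra speed, this gives efficient polynomial time approximation schemes for total weighted completion time and for maximum lateness in the delivery time model, both with release dates. We also show that the dependence on $N$ is necessary. For unbounded $N$, meeting all deadlines is NP-hard even on one machine that is faster by some constant factor.
\end{abstract}

\section{Introduction}

An instance has $m$ identical machines and $n$ jobs, partitioned into nonempty classes $C_1,\dots,C_c$. Class $i$ has an integer setup time $s_i\ge0$. Job $j$ has an integer processing time $p_j\ge1$, an integer release date $r_j\ge0$ and a \emph{width} $k_j\in\{1,\dots,m\}$.

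A schedule puts disjoint \emph{batches} on each machine. A batch $(a,b,e)$ of class $i$ reserves its machine during $[a,e)$ and is \emph{ready} during $[b,e)$, where $a\ge0$ and $b-a\ge s_i$. While it is ready, it can process jobs of $C_i$, one at a time. Job $j$ needs $p_j$ time in total, in finitely many pieces. It cannot run before $r_j$, or on more than $k_j$ machines at once. A setup may precede the release dates of its class. We denote the completion time of $j$ by $\mathsf C_j$. At \emph{speed} $\lambda$, all processing and setup times are divided by $\lambda$.

The case $k_j=1$ is the preemptive model of Monma and Potts~\cite{MP89}, and $k_j=m$ is the splittable model. Our running times are polynomial in the encoding length $|I|$ and in $m$. In the preemptive model one may assume $m\le n$.

\subsection{Related Work}

Monma and Potts~\cite{MP89} proved NP-hardness on two machines for the four objectives named in the abstract. Approximation results for their preemptive model concern the makespan without release dates. They gave a ratio tending to $2$~\cite{MP93}, and Deppert and Jansen~\cite{DJ19} reached $3/2$. Deppert, Fischer and Jansen~\cite{DFJ25} obtained $4/3+\eps$ and asked for a polynomial time approximation scheme (PTAS), or an efficient one (EPTAS). Jansen, Klein, Maack and Rau~\cite{JKMR} gave makespan EPTASs for non-preemptive classes and for preemptive or splittable jobs with individual setups.

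Less is known for other objectives. On one machine without release dates, Woeginger~\cite{W98} gave a PTAS for delivery times, and Divakaran and Saks~\cite{DS08} gave constant guarantees for weighted completion time and lateness. For splittable jobs with individual setups, Correa, Verdugo and Verschae~\cite{CVV} approximate weighted completion time within a constant factor. Schalekamp et al.~\cite{S15} have a PTAS for total completion time with equal setup times and constant $m$.

Without setups, weighted completion time with release dates has a PTAS~\cite{A99}. Speed $1+\eps$ suffices for general cost functions on one machine without release dates~\cite{HMW}. In quasi-polynomial time, it also suffices for several non-preemptive problems with arbitrary time windows~\cite{ILMT}.

\subsection{Our Contribution}

A \emph{window instance} additionally has rational times $0=\tau_0<\dots<\tau_N$, and every release date is one of them (and need not be an integer). Job $j$ has costs $0\le f_j(1)\le\dots\le f_j(N+1)\le\infty$. It pays $f_j(v)$ if $\mathsf C_j\in(\tau_{v-1},\tau_v]$. It pays $f_j(N+1)$ if it is \emph{rejected}, that is, not scheduled. The cost of a schedule is the sum of these payments.

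\begin{theorem}\label{thm:main}
Let $\eps>0$. Given a window instance whose optimal cost at speed $1$ is finite, one can compute a schedule of at most that cost at speed $1+\eps$. The running time is $F(\eps,N)\cdot\poly(|I|,m)$ for a computable function $F$. A variant runs in time $(2nmN)^{\Oh_\eps(N^2)}\poly(|I|)$.
\end{theorem}

The following consequences hold at speed $1$ and for arbitrarily many release dates.

\begin{theorem}\label{thm:schemes}
For arbitrary release dates and widths:
\begin{enumerate}
\item[(i)] There is an EPTAS for minimizing $\sum_j w_j\mathsf C_j^{\beta}$, for positive integer weights $w_j$ and every fixed integer $\beta\ge1$.
\item[(ii)] There is an EPTAS for minimizing $\max_j(\mathsf C_j+q_j)$, for delivery times $q_j\ge0$.
\item[(iii)] Let $g_j\ge0$ be nondecreasing functions, given by oracles, and let $H\ge2$. In time $(2nm\log H)^{\Oh_\eps(\log^2(mH))}\poly(|I|)$ one can find a schedule for which $\sum_j g_j(\mathsf C_j/(1+\eps))$ is at most the infimum of $\sum_j g_j(\mathsf C_j)$ over the schedules that end by $H$, provided this infimum is finite.
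\end{enumerate}
\end{theorem}

The case $r_j=q_j=0$ and $k_j=1$ of (ii) is the question of~\cite{DFJ25}. For single-job classes and $k_j=m$, part (i) improves the constant factor of~\cite{CVV} on identical machines to $1+\eps$, with $m$ given in unary. The parameter $N$ cannot be removed from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hard}
There is a constant $\eps_0>0$ for which the following is NP-hard. Given one machine and jobs with release dates and deadlines, distinguish instances that are feasible at speed $1$ from instances that are infeasible at speed $1+\eps_0$. This holds for unit jobs, a constant common setup time and at most three jobs per class.
\end{theorem}

\noindent\textbf{Organization of this work.}
Section~\ref{sec:pre} defines grid solutions, and Section~\ref{sec:over} outlines the proof. Section~\ref{sec:grid} computes grid solutions, and Section~\ref{sec:struct} shows that good ones exist. Section~\ref{sec:alg} proves Theorems~\ref{thm:main} and~\ref{thm:schemes}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

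\section{Preliminaries}\label{sec:pre}

\noindent\textbf{Notation.}
We write $[k]=\{1,\dots,k\}$ and assume that $1/\eps\ge20$ is an integer. It suffices to prove guarantees of the form $1+\Oh(\eps)$. \emph{Window} $v\in[N]$ is the interval $[\tau_{v-1},\tau_v)$, and $\ell_v$ is its length. The length of an interval $z$ is $|z|$.

\subsection{Structuring an Instance}

Let $K=2\eps^{-6}$. A \emph{grid} chooses for each window $v$ a length $G_v=\eps^{2h}\ell_v$ with $h\in[K]$, and an integer $n_v$ with
\[
\ell_v/G_v\le n_v\le(1+\eps)\ell_v/G_v .
\]
The window is divided into $n_v$ equal \emph{cells}, and each cell into $\eps^{-2}$ equal \emph{slots}. There are $2^{\Oh_\eps(N)}$ grids, each with $\Oh_\eps(N)$ slots. A \emph{span} is a nonempty union of consecutive cells.

Class $i$ is \emph{cheap} in window $v$ if $s_i\le\eps G_v$, and \emph{expensive} there otherwise. A cell $z$ of window $v$ has length at least $G_v/(1+\eps)$, so
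\begin{equation}\label{eq:cheap}
s_i\le2\eps|z|\qquad\text{if $i$ is cheap in $v$.}
\end{equation}
The \emph{segments} of class $i$ are the cells of the windows in which it is cheap and the slots of the other windows. They partition $[0,\tau_N)$.

\begin{definition}
A \emph{grid solution of speed $\lambda\ge1$} specifies:
\begin{itemize}
\item an integer number $y_{i,S}\ge0$ of batches for each class $i$ and span $S$;
\item an integer number $\mu_z\ge0$ of \emph{pool machines} for each cell $z$;
\item for each job $j$ an index $v_j\in[N+1]$ and, if $v_j\le N$, amounts $x_{j,z}\ge0$ on the segments $z\subseteq[r_j,\tau_{v_j})$ of its class.
\end{itemize}
All other amounts are zero. Let $X_{i,z}=\sum_{j\in C_i}x_{j,z}$. Let $R_{i,z}$ be the sum of $y_{i,S}$ over the spans $S=[a,e)$ with $z\subseteq[a+s_i/\lambda,e)$. We require:
\begin{enumerate}
\item[(G1)] $\mu_z+\sum_i\sum_{S\supseteq z}y_{i,S}\le m$ for each cell $z$.
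\item[(G2)] $x_{j,z}\le k_j|z|$ for all $j,z$, and $\sum_z x_{j,z}\ge p_j/\lambda$ if $v_j\le N$.
\item[(G3)] $X_{i,z}\le R_{i,z}|z|$ for each slot $z$ and each class $i$ that is expensive there.
\item[(G4)] $\sum_i(s_i/\lambda+X_{i,z})\le\mu_z|z|$ for each cell $z$, where $i$ ranges over the classes that are cheap there and have $X_{i,z}>0$.
\end{enumerate}
The cost is $\sum_j f_j(v_j)$.
\end{definition}

We will use the following \emph{scaling rule}. Let $\kappa\ge1$. Suppose that the total amounts in (G2) are only at least $p_j/(\kappa\lambda)$, and that (G3) and (G4) hold only with their right sides multiplied by $\kappa$. Then dividing $x$ by $\kappa$ gives a grid solution of speed $\kappa^2\lambda$, because $R_{i,z}$ cannot decrease when the speed grows.

\subsection{Batch Wrapping}

To \emph{wrap} a sequence into several machines during a common interval, fill the machines one after another and cut the sequence where needed. This is McNaughton's rule~\cite{M59}. Its use with setups follows~\cite{MP93,DJ19}. An item at most $k$ times as long as the interval runs on at most $k$ machines at any time.

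\begin{lemma}\label{lem:wrap}
A grid solution of speed $\lambda$ can be turned into a schedule of speed $\lambda/(1-2\eps)$ and no larger cost, in time polynomial in its size and $m$.
\end{lemma}

\begin{proof}
Take $y_{i,S}$ copies of each span $S$ for class $i$, and $\mu_z$ copies of each cell $z$. By (G1), at most $m$ of these intervals contain any point. So the greedy rule for interval graphs assigns them to $m$ machines without overlap.

Each copy of a span starts with the setup of its class. For a slot $z$ and a class $i$ that is expensive there, wrap the amounts $x_{j,z}$ into $R_{i,z}$ ready machines. They fit by (G3).

For a cell $z$, form one block for each class in (G4), consisting of its setup followed by its amounts. Shrink all lengths by the factor $1-2\eps$, and wrap the blocks into the last $(1-2\eps)|z|$ time units of the pool machines. If a machine begins in the middle of a block, perform a complete setup for that block in its first $2\eps|z|$ time units. This is possible by~\eqref{eq:cheap}. The fragments of a cut setup become idle time.

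The segments of a class are disjoint, so (G2) ensures that all widths are respected.
\end{proof}

\section{Technical Overview}\label{sec:over}

A grid solution separates two kinds of work. Expensive classes own machines for whole spans, while cheap classes share a pool that is constant within a cell. Only boundedly many constraints couple the classes, so grid solutions can be optimized even with arbitrary job costs.

The difficulty is to show that good grid solutions exist. A batch whose setup is much longer than a cell can be aligned with the cells using the extra speed. A batch with a much shorter setup can join the pool. Distinguishing setups by size in this way goes back to~\cite{JKMR}. The batches in between cannot be postponed, because their jobs have time windows. Nor can they be moved individually, because their jobs also run elsewhere.

We first shift each class as a whole. This preserves the widths and creates an idle margin at both ends of every batch. We then round all batches of expensive classes outward to cells. In a cell where the intermediate batches have few endpoints compared with the available machines, this costs only an $\eps$-fraction of the pool. In any other cell, their margins make up a noticeable share of all margins. The shares of the different setup sizes sum to at most one at every moment, so for some cell length such cells are rare. We refine them and stretch time inside them. The accounting uses only ratios of machine numbers, so it does not depend on $m$.

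\section{An Approximation Scheme for Grid Solutions}\label{sec:grid}

We apply one selection lemma twice, first to the jobs of a class and then to the classes. It follows the familiar method of rounding a mixed integer program with few integer variables; see, for example,~\cite{J10}. By Lenstra's theorem~\cite{L83}, such a program with $t$ integer variables can be solved in time $F(t)$ times a fixed polynomial in its size.

\begin{lemma}\label{lem:select}
Consider $\nu$ lists of options. Option $o$ has a cost, a hard vector $a_o\in\{0,\dots,Q\}^d$ and a soft vector $b_o\in\mathbb Q_{\ge0}^d$. A selection takes one option from each list. Given $A\in\mathbb Z^d$ and $B\in\mathbb Q^d_{\ge0}$, there is an algorithm that either fails or returns a selection with
\[
\textstyle\sum a_o\le A,\qquad\sum b_o\le(1+\eps)B .
\]
If some selection of cost $C$ satisfies $\sum a_o\le A$ and $\sum b_o\le B$, the algorithm returns one of cost at most $C$. Up to a polynomial factor, its running time is $F(d,Q,\eps)$. A variant needs $(\nu(Q+1)/\eps)^{\Oh(d)}$ instead.
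\end{lemma}

\begin{proof}
Delete the options with $b_o\not\le B$, ignore the soft coordinates in which $B$ is zero, and scale the others so that $B=\mathbf1$. For the variant, round the soft entries down to multiples of $\eps/\nu$ and use dynamic programming over the partial sums.

For the first bound, let $L=(Q+1)^d$ and $\eta=\eps/(4(L+d))$. An option is \emph{light} if $\|b_o\|_\infty\le\eta$, and \emph{heavy} otherwise. Round all soft entries of heavy options up to multiples of $\eps\eta/(2d)$. A selection with $\sum b_o\le\mathbf1$ has at most $d/\eta$ heavy options, so its soft sums grow by at most $\eps/2$.

The \emph{type} of a light option is $a_o$, and that of a heavy option is $(a_o,b_o)$. There are at most $L$ light types, and the number of all types is bounded in terms of $d,Q,\eps$. Find a cheapest fractional selection with hard sums at most $A$ and soft sums at most $1+\eps/2$ in which the total amount of each type is an integer. Lenstra's theorem applies.

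Fix these totals. They determine the hard sums and the heavy part of the soft sums. What remains is a transportation problem between lists and types, with at most $d$ extra constraints. Take an optimal vertex solution and view its fractional variables as the edges of a bipartite multigraph. Let it have $E$ edges and $V$ non-isolated nodes. Then $E\le V+d$, since otherwise these variables could be perturbed in two opposite directions. Each of the $V$ nodes has degree at least two, since its total is an integer. So the degrees exceed two by at most $2d$ in total, and at most $2L+2d$ edges meet light types.

The transportation polytope is integral. Hence we can round the fractional variables while keeping all totals and not increasing the cost. Each soft sum grows by at most $(2L+2d)\eta=\eps/2$.
\end{proof}

\begin{theorem}\label{thm:grid}
Suppose a given grid has a solution of a given speed $\lambda$ and finite cost $C$. Then a grid solution of speed $(1+\Oh(\eps))\lambda$ and cost at most $C$ can be found within either time bound of Theorem~\ref{thm:main}.
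\end{theorem}

\begin{proof}
Let $D$ be the number of slots, so there are at most $D^2$ spans. Let $\Gamma$ consist of $0$ and the numbers $\lceil(1+\eps)^t\rceil\le m$ for integers $t\ge0$. Rounding an integer in $[0,m]$ down to $\Gamma$ loses at most a factor $1+\eps$.

\emph{Jobs.} The options of job $j$ are rejection and all pairs $(v,x)$ of the following form. The vector $x$ is supported on the segments in $[r_j,\tau_v)$. Its entries are multiples of $\eps p_j/(\lambda D)$ with $x_z\le k_j|z|$, and their sum lies between $(1-\eps)p_j/\lambda$ and $p_j/\lambda$. Options of infinite cost are omitted.

\emph{Classes.} A \emph{pattern} of class $i$ gives a number $y_{i,S}\in\Gamma$ for each span. It also gives a value $\pi_{i,z}\le(1+\eps)m|z|$ for each cell in which $i$ is cheap. This value is $0$ or $(1+\eps)^t\eps|z|/n$ for an integer $t\ge0$.

For each pattern, apply Lemma~\ref{lem:select} to the jobs of the class. There are no hard constraints. The soft capacities are $(1+\eps)R_{i,z}|z|$ on the segments that are slots and $\pi_{i,z}$ on those that are cells. If a selection is returned, the pattern becomes an option of class $i$, with the cost of that selection.

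\emph{Combining the classes.} Call an entry $y_{i,S}$ \emph{large} if it exceeds $1/\eps$, and \emph{small} otherwise. Enumerate values $\mu_z\in\Gamma$ for all cells and $Y_S\in\Gamma$ for all spans. For each choice, apply Lemma~\ref{lem:select} to the classes, with the hard constraints
\[
\sum_{i,\,S\supseteq z:\ y_{i,S}\text{ small}}y_{i,S}\le m-\mu_z-\sum_{S\supseteq z}Y_S
\]
and the soft constraints
\[
\sum_{i:\ y_{i,S}\text{ large}}y_{i,S}\le(1+\eps)Y_S,\qquad
\sum_{i:\ \pi_{i,z}>0}(s_i/\lambda+\pi_{i,z})\le(1+4\eps)\mu_z|z| .
\]
Keep the cheapest result.

\emph{Feasibility.} The large entries for a span $S$ sum to at most $(1+\eps)^2Y_S$. Replace each large entry $y$ by $\lfloor y/(1+\eps)^2\rfloor\ge(1-3\eps)y$. Now (G1) holds exactly. Constraint (G3) holds up to the factor $(1+\eps)^2/(1-3\eps)$, and (G4) up to $(1+\eps)^2(1+4\eps)$. Each accepted job has total amount at least $(1-\eps)p_j/\lambda$. The scaling rule gives speed $(1+\Oh(\eps))\lambda$.

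\emph{Cost.} Take a solution of cost $C$, with pool sizes $\mu_z^*$. Reduce the amounts of each accepted job to total $p_j/\lambda$ and round them down to a job option. Round every $y_{i,S}$ down to $\Gamma$. In cells, round $X_{i,z}$ up to the next permitted value $\pi_{i,z}$. The rounded jobs respect the capacities of these patterns, so the patterns are class options of total cost at most $C$.

Obtain $\mu_z$ and $Y_S$ by rounding $\mu_z^*$ and the sum of the large entries for $S$ down to $\Gamma$. The hard constraints and the first soft constraints then hold. The pool load of $z$ is zero if $\mu_z^*=0$. Otherwise it is at most
\[
(1+\eps)\mu_z^*|z|+\eps|z|\le(1+2\eps)(1+\eps)\mu_z|z|\le(1+4\eps)\mu_z|z| .
\]
So the algorithm finds cost at most $C$.

\emph{Running time.} A job has $(D/\eps)^{\Oh(D)}$ options. The number of patterns and of choices $(\mu,Y)$ is $(\eps^{-1}\log(nm/\eps))^{\Oh(D^2)}$. Lemma~\ref{lem:select} is used with $d\le D^2+D$ and $Q\le D^2/\eps$. Both bounds follow from $D=\Oh_\eps(N)$ and $(\ln x)^t\le t!\,x$ for $x\ge1$.
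\end{proof}

\section{Structural Insights on General Schedules}\label{sec:struct}

\begin{theorem}\label{thm:struct}
For every schedule of a window instance at speed $1$, some grid has a solution of no larger cost and of speed
\[
\lambda_0=\frac1{1-8\eps}\left(\frac{1+2\eps}{1-\eps}\right)^2=1+\Oh(\eps).
\]
\end{theorem}

The proof occupies this section. We may assume that the schedule ends by $\tau_N$, that it processes only accepted jobs, and that every batch processes something.

\subsection{Creating Margins}

For window $v$ and class $i$, define
\[
\psi_v(t)=\tau_{v-1}+\eps\ell_v+(1-2\eps)(t-\tau_{v-1}),\qquad
\gamma_{i,v}=\eps\min\{s_i,\eps\ell_v\}.
\]
Move all processing of class $i$ in window $v$ by the map $t\mapsto\psi_v(t)-2\gamma_{i,v}$, keeping it on its machine. For a fixed class, these maps form a strictly increasing map of the time axis. It sends each window into itself and avoids its last $\eps\ell_v$ time units. In particular, the widths are still respected.

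Consider a batch $(a,b,e)$ of class $i$. Let $a$ and $b$ lie in windows $u$ and $v$, and let $e\in(\tau_{v'-1},\tau_{v'}]$. Put
\[
a'=\psi_u(a)+2\gamma_{i,u},\qquad b'=\psi_v(b)-2\gamma_{i,v},\qquad e'=\psi_{v'}(e)-2\gamma_{i,v'} .
\]
The processing of the batch now lies in $[b',e')$. The maps $\psi_v$ have slope $1-2\eps$ and jump upward between windows, so
\begin{equation}\label{eq:setup}
b'-a'\ge(1-2\eps)s_i-4\eps s_i=(1-6\eps)s_i .
\end{equation}
We call $[a',e')$ the \emph{core} of the batch and $[\psi_u(a),\psi_{v'}(e))$ its \emph{hull}. Hulls on the same machine are disjoint.

The first $\gamma_{i,u}$ and the last $\gamma_{i,v'}$ time units of the hull are its \emph{margins}. They lie in windows $u$ and $v'$, respectively. Between a margin and the core there is a gap as long as that margin.

\subsection{Choosing the Cells}

Fix a window $v$, and write $\ell=\ell_v$ and $\gamma_i=\gamma_{i,v}$. For $h\in[K]$, class $i$ is in \emph{band} $h$ if $\eps^{2h+2}\ell<\gamma_i\le\eps^{2h}\ell$. Let $Z_h(t)$ be the number of batches of band $h$ that have a margin containing $t$, and let $Z=\sum_{h\in[K]}Z_h$. With the convention $0/0=0$, we have $\sum_h Z_h/Z\le1$ everywhere. So we can fix $h\in[K]$ with
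\begin{equation}\label{eq:band}
\int_{\tau_{v-1}}^{\tau_v}\frac{Z_h(t)}{Z(t)}\,dt\le\frac\ell K .
\end{equation}
Set $G=G_v=\eps^{2h}\ell$ and $g=\eps^2G$. Class $i$ is then expensive in $v$ exactly when $\gamma_i>g$.

For an interval $z$ in the window, consider the batches of expensive classes whose core meets $z$. Such a batch is \emph{full} if its hull contains $z$, and \emph{partial} otherwise. Let $\rho_z\ge0$ be $m$ minus the number of full batches, and let $E_z$ be the number of partial batches. Call $z$ \emph{good} if $E_z\le\eps\rho_z$, and \emph{bad} otherwise.

The hull of a partial batch has an endpoint inside $z$, and its core meets $z$. So $z$ contains one of its margins together with the adjacent gap, which gives $2\gamma_i\le|z|$. In particular, an interval of length $g$ has no partial batches and is good.

\begin{lemma}\label{lem:bad}
If $z$ is bad and $|z|=G$, then $\int_z Z_h/Z>\eps g/2$.
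\end{lemma}

\begin{proof}
A partial batch satisfies $g<\gamma_i\le G$, so it is in band $h$. The same holds for a full batch with a margin that meets $z$, because the gap between this margin and the core then lies in $z$.

Fix $t\in z$. By the previous remark, none of the batches counted by $Z(t)-Z_h(t)$ is full. Their hulls contain $t$, so they lie on distinct machines without a full batch. Thus $Z(t)-Z_h(t)\le\rho_z$.

Let $E(t)$ be the number of partial batches with a margin containing $t$. Then $E(t)\le Z_h(t)$, and $E(t)\le\rho_z$ for the same reason as above. Also $\rho_z\ge1$, since a partial batch exists. Therefore
\[
\frac{Z_h(t)}{Z(t)}\ge\frac{Z_h(t)}{Z_h(t)+\rho_z}\ge\frac{E(t)}{E(t)+\rho_z}\ge\frac{E(t)}{2\rho_z}.
\]
Each partial batch has a margin longer than $g$ inside $z$. Hence $\int_z E(t)\,dt\ge E_zg>\eps\rho_zg$.
\end{proof}

Divide the window into $\ell/G$ intervals of length $G$. By~\eqref{eq:band} and Lemma~\ref{lem:bad}, at most $2\ell/(K\eps g)$ of them are bad. Divide each bad one into $\eps^{-2}$ intervals of length $g$. This adds at most
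\[
\frac{2\ell}{K\eps^3g}=\frac{2\ell}{K\eps^5G}=\frac{\eps\ell}G
\]
intervals. We call the resulting intervals \emph{parts}. All parts are good, and their number $n_v$ is permitted in a grid.

Doing this in every window defines the grid. Let $\varphi$ be the increasing map that sends each part linearly onto the corresponding cell. It maps every window onto itself, and its slope is at least $1/(1+\eps)$. The preimage of a slot of window $v$ has length at most $\eps^2G_v$.

\subsection{Constructing the Grid Solution}

For each batch, consider the parts met by its core. Mark those that lie in a window where its class is expensive, and those that are the last part of their window. For each maximal run of consecutive marked parts, give the class one batch on the corresponding span. This defines $y$.

Set $\mu_{\varphi(z)}=0$ if $z$ is the last part of its window. For every other part $z$, set
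\[
\mu_{\varphi(z)}=\rho_z-E_z\ge(1-\eps)\rho_z .
\]
Apply $\varphi$ to all job pieces. Let $x_{j,z}$ be the total length of the resulting pieces of $j$ in segment $z$. Keep the original completion windows and rejections, so the cost is unchanged. We check the constraints for $\lambda=1/(1-8\eps)$.

\medskip\noindent\emph{(G1).} A part $z$ that is not last is marked by exactly $m-\rho_z+E_z$ batches. The last part of window $v$ lies in its final $\eps^2\ell_v$ time units, where no hull has an endpoint. So every batch that marks it has a hull containing it, and there are at most $m$ such batches.

\medskip\noindent\emph{(G2).} All pieces have stayed in their windows, and the widths are respected. The pieces of an accepted job $j$ have total length at least $(1-2\eps)p_j/(1+\eps)\ge p_j/\lambda$.

\medskip\noindent\emph{(G3).} Let $z$ be a slot of a window $v$ in which $i$ is expensive. Each batch of class $i$ contributes at most $|z|$ to $X_{i,z}$. It suffices to show that a contributing batch is counted in $R_{i,z}$. Such a batch has a run containing $\varphi^{-1}(z)$.

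Suppose that this run starts with the part containing $a'$. The interval $\varphi^{-1}(z)$ ends after $b'$ and has length at most $\eps^2G_v<\eps s_i$. By~\eqref{eq:setup}, it starts at least $(1-7\eps)s_i$ after the start of the run. After applying $\varphi$, this distance is at least $(1-7\eps)s_i/(1+\eps)\ge s_i/\lambda$.

Otherwise, the part preceding the run is met by the core but is not marked. Then the run starts with the last part of a window in which $i$ is cheap. The corresponding cell precedes $z$ and is longer than $s_i$ by~\eqref{eq:cheap}. In both cases the batch is counted in $R_{i,z}$.

\medskip\noindent\emph{(G4).} There is no processing in the last part of a window. Let $z$ be another part. At each time in $z$, at most $\rho_z$ cores belong to cheap classes. For each cheap class processed in $z$, choose one batch that processes it there.

If the core of this batch starts in $z$, then $[a',b')\subseteq z$. The image of this interval has length at least $s_i/\lambda$ by~\eqref{eq:setup}. These images and the processing of the cheap classes occupy at most $\rho_z|\varphi(z)|$ machine time in total.

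The cores of all other chosen batches contain the left endpoint of $z$. So there are at most $\rho_z$ of them, and each has $s_i\le2\eps|\varphi(z)|$. The left side of (G4) is therefore at most
\[
(1+2\eps)\rho_z|\varphi(z)|\le\frac{1+2\eps}{1-\eps}\,\mu_{\varphi(z)}|\varphi(z)| .
\]
The scaling rule now proves Theorem~\ref{thm:struct}.\qed

\section{The Approximation Algorithms}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Theorem~\ref{thm:grid} with speed $\lambda_0$ on every grid. By Theorem~\ref{thm:struct}, the cheapest result costs at most the optimum. Lemma~\ref{lem:wrap} turns it into a schedule of speed $1+\Oh(\eps)$.
\end{proof}

To \emph{stretch} a schedule means to multiply all its times by $1+\eps$. Stretching turns speed $1+\eps$ into speed $1$ and respects release dates. Every completion time at speed $1$ is at least $1/m$. Running the jobs one after another, each with its own setup, finishes by time
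\[
H_0=\max_j r_j+\sum_i\sum_{j\in C_i}(s_i+p_j).
\]

\subsection{Weighted Completion Time}

We use the idea of Sitters~\cite{Si14} of restarting at widely separated times, so that each phase may schedule all jobs again. Rejection costs make the phases independent.

\begin{proof}[Proof of Theorem~\ref{thm:schemes}(i)]
Let $M=7^\beta/\eps$. We try all $\theta\in\{0,\dots,M-1\}$ and keep the best schedule. Set
\[
T_k=\eps^{-\theta-M(k-1)}/m\qquad(k\ge0),
\]
so that $T_0<1/m$. There is a phase for each $k\ge1$ up to the first $k$ with $T_k\ge H_0\sum_j w_j$. This gives polynomially many phases. Put
\[
A_1=0,\qquad A_{k+1}=A_k+(1+\eps)(T_k+T_{k-1}),\qquad B_k=A_k+2(1+\eps)T_{k-1}.
\]
By induction, $A_k\le2T_{k-1}$, and hence $B_k\le5T_{k-1}$.

Phase $k$ is a window instance containing all jobs. It has $N=\eps^{-M}+1$ windows of length $T_{k-1}$, so $\tau_N=T_k+T_{k-1}$. Release dates are rounded up to multiples of $T_{k-1}$ and capped at $\tau_N$. The costs are
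\[
f_j(v)=w_j\max\{0,(A_k+(1+\eps)\tau_v)^\beta-B_k^\beta\}\quad(v\le N),\qquad
f_j(N+1)=w_j(B_{k+1}^\beta-B_k^\beta).
\]
In the last phase, rejection costs $\infty$ instead.

Solve each phase by Theorem~\ref{thm:main}, stretch its schedule and place it in $[A_k,A_{k+1})$. Run each job only in the first phase that accepts it. The rejection costs telescope. So the objective value is at most $\sum_j w_jB_1^\beta$ plus the sum of the optimal costs of all phases.

To bound this quantity, take any schedule that is no worse than the sequential one. Its completion times satisfy $\mathsf C_j^*\le H_0\sum_{j'} w_{j'}$. For phase $k$, keep the jobs with $\mathsf C_j^*\le T_k$ and delay the schedule by $T_{k-1}$. This respects the rounded release dates.

A job with $\mathsf C_j^*\in(T_{k-1},T_k]$ is rejected in the earlier phases and costs nothing in the later ones. In phase $k$, its window ends by $\mathsf C_j^*+2T_{k-1}$. Including $w_jB_1^\beta$, it contributes at most
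\[
w_j\bigl(B_k+(1+\eps)\mathsf C_j^*\bigr)^\beta\le w_j\bigl(5T_{k-1}+(1+\eps)\mathsf C_j^*\bigr)^\beta .
\]
This is always at most $7^\beta w_j(\mathsf C_j^*)^\beta$. The interval $(\eps\mathsf C_j^*,\mathsf C_j^*)$ contains at most one number $\eps^{t}/m$ with $t\in\mathbb Z$. So $T_{k-1}\le\eps\mathsf C_j^*$ for all but at most one $\theta$. Averaging over $\theta$ gives the ratio $(1+6\eps)^\beta+\eps$. Finally, $N$ depends only on $\eps$ and $\beta$.
\end{proof}

\subsection{Lateness and General Costs}

\begin{proof}[Proof of Theorem~\ref{thm:schemes}(ii)]
Try all $T=(1+\eps)^k/m$ up to $(1+\eps)(H_0+\max_j q_j)$, and keep the best schedule found. For one such $T$, a schedule of value at most $T$ exists and $T$ is at most $1+\eps$ times the optimum.

Use windows of length $\eps T$ on $[0,(1+2\eps)T)$. Round the release dates and the deadlines $T-q_j+\eps T$ up to multiples of $\eps T$. A job costs $0$ if it meets its deadline, and $\infty$ otherwise. Delaying the schedule of value at most $T$ by $\eps T$ gives cost $0$. So Theorem~\ref{thm:main} and stretching give
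\[
\mathsf C_j+q_j\le(1+\eps)(T-q_j+2\eps T)+q_j\le(1+\eps)(1+2\eps)T .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schemes}(iii)]
Let $\tau_v=(1+\eps)^{v-1}/m$ for $v\ge1$, up to the first value that is at least $(1+\eps)H$. Then $N=\Oh_\eps(\log(mH))$. Round the release dates up to these times or keep them at $0$. Forbid rejection and set $f_j(v)=g_j(\tau_v/(1+\eps)^2)$.

Stretching any schedule that ends by $H$ makes it respect the rounded release dates. Its window cost is then at most its original cost. Apply the variant in Theorem~\ref{thm:main} and stretch the result. Then $\sum_j g_j(\mathsf C_j/(1+\eps)^3)$ is at most the original cost of every such schedule.
\end{proof}

\section{Hardness for Many Windows}\label{sec:hard}

We reduce from bounded three-dimensional matching. An instance has three disjoint sets of $q$ elements each and a set $\mathcal T$ of triples with one element from each set. Every element lies in one, two or three triples. Petrank~\cite{P94} proved that, for some constant $\delta>0$, it is NP-hard to distinguish instances with $q$ disjoint triples from those with at most $(1-\delta)q$. We take $1/\delta$ to be an integer.

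\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\eta=\delta/400$ and $\eps_0=\delta/100$. Every job has length $\eta$, and every setup has length $1-2\eta$. Scaling by $1/\eta$ gives integer data and unit jobs. Period $t$ is $[t-1,t]$. A job $\langle t,t'\rangle$ has release date $t-2\eta$ and deadline $t'$.

From left to right, the time axis has a block of four periods for each triple, then $q$ spare periods, one separator period $t_0$, and a block of three periods for each element. There are $B=4|\mathcal T|+9q+1$ periods that are not spare. Since $|\mathcal T|\le3q$, the horizon is $B+q\le23q$. The classes are as follows.
\begin{itemize}
\item A triple with periods $o+1,\dots,o+4$ has a \emph{triple class} with the jobs $\langle o+1,o+4\rangle$ and $\langle o+4,t_0-1\rangle$.
\item For $t\in[3]$, let the $t$-th element of this triple have periods $o'+1,o'+2,o'+3$. There is a \emph{link class} with a left job $\langle o+t,o+t+1\rangle$, a right job $\langle o'+1,o'+3\rangle$ and a long job $\langle o+t+1,o'+2\rangle$.
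\item An element that lies in $d$ triples has $3-d$ \emph{filler classes}, each with one job $\langle o'+1,o'+2\rangle$.
\item The \emph{separator class} has one job $\langle t_0,t_0\rangle$.
\end{itemize}

\emph{Suppose there are $q$ disjoint triples.} A period can hold one setup and two jobs. For a chosen triple, run its triple class in period $o+1$ and in a spare period. Run its $t$-th link in period $o+t+1$, including the long job. For any other triple, run the $t$-th left job in period $o+t$ and the whole triple class in period $o+4$. In each element block, put the link of the chosen triple last. The other links, with their long jobs, and the fillers use the first two periods. The separator uses period $t_0$. This is feasible at speed $1$.

\emph{Suppose there are at most $(1-\delta)q$ disjoint triples, and a feasible schedule at speed $1+\eps_0$ exists.} Delete the batches that process nothing. Times at which two different batches are ready are more than $0.9$ apart. If a batch processes parts of two jobs whose time windows intersect, then it is ready at a time in the intersection.

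Call a link \emph{left-joined} if one batch processes parts of both its left and its long job, and define \emph{right-joined} likewise. Because of the separator, every link has at least two batches. If it has exactly two, it is left-joined or right-joined. We make two observations.

First, every element has a link that is not right-joined. Otherwise its links and fillers give three batches that are ready within $[o'+1-2\eta,o'+2]$, which is impossible.

Second, if the $t$-th link of a triple is left-joined, then its triple class has at least two batches. Otherwise the links $t,\dots,3$ and the triple class give $5-t$ batches that are ready within $[o+t+1-2\eta,o+4]$. This is impossible since $0.9(4-t)>3-t+2\eta$.

Let $U$ be the set of triples whose triple class has at least two batches, and let $u$ be the number of elements not covered by $U$. By the two observations, each such element has a link with at least three batches. Counting two batches per link and one per other class gives exactly $B$. So there are at least $B+|U|+u$ batches.

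A maximal disjoint subfamily of $U$ has at most $(1-\delta)q$ triples, and every further triple adds at most two elements. Thus $3q-u\le2|U|+(1-\delta)q$, which implies $|U|+u\ge(1+\delta/2)q$. All setups fit into the horizon, so
\[
1+\eps_0\ge(1-2\eta)\,\frac{B+q+\delta q/2}{B+q}\ge\Bigl(1-\frac\delta{200}\Bigr)\Bigl(1+\frac\delta{46}\Bigr)>1+\frac\delta{100},
\]
a contradiction.
\end{proof}

\section{Conclusion}

With batch setup times, arbitrary job costs can be optimized at speed $1+\eps$ when there are boundedly many time windows. This suffices for efficient approximation schemes for weighted completion time and lateness with arbitrary release dates. With unboundedly many windows, no such result holds unless $\mathrm P=\mathrm{NP}$.

Our dependence on $1/\eps$ is multiply exponential, and we have not tried to reduce it. It remains open whether Theorem~\ref{thm:schemes}(iii) holds in polynomial time, and what speed is needed to meet arbitrary deadlines in polynomial time.

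\begin{thebibliography}{99}\small

\bibitem{A99} F.~Afrati et al. Approximation schemes for minimizing average weighted completion time with release dates. In \emph{Proc. FOCS}, 1999.

\bibitem{CVV} J.~Correa, V.~Verdugo and J.~Verschae. Splitting versus setup trade-offs for scheduling to minimize weighted completion time. \emph{Oper. Res. Lett.} 44, 2016.

\bibitem{DFJ25} M.~A. Deppert, D.~Fischer and K.~Jansen. A $(4/3+\eps)$-approximation for preemptive scheduling with batch setup times. arXiv preprint, August 2025.

\bibitem{DJ19} M.~A. Deppert and K.~Jansen. Near-linear approximation algorithms for scheduling problems with batch setup times. In \emph{Proc. SPAA}, 2019.

\bibitem{DS08} S.~Divakaran and M.~Saks. Approximation algorithms for problems in scheduling with set-ups. \emph{Discrete Appl. Math.} 156, 2008.

\bibitem{HMW} W.~H\"ohn, J.~Mestre and A.~Wiese. How unsplittable-flow-covering helps scheduling with job-dependent cost functions. \emph{Algorithmica} 80, 2018.

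\bibitem{ILMT} S.~Im, S.~Li, B.~Moseley and E.~Torng. A dynamic programming framework for non-preemptive scheduling problems on multiple machines. In \emph{Proc. SODA}, 2015.

\bibitem{J10} K.~Jansen. An EPTAS for scheduling jobs on uniform processors: using an MILP relaxation with a constant number of integral variables. \emph{SIAM J. Discrete Math.} 24, 2010.

\bibitem{JKMR} K.~Jansen, K.-M. Klein, M.~Maack and M.~Rau. Empowering the configuration-IP: new PTAS results for scheduling with setup times. \emph{Math. Program.} 195, 2022.

\bibitem{L83} H.~W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8, 1983.

\bibitem{M59} R.~McNaughton. Scheduling with deadlines and loss functions. \emph{Manage. Sci.} 6, 1959.

\bibitem{MP89} C.~L. Monma and C.~N. Potts. On the complexity of scheduling with batch setup times. \emph{Oper. Res.} 37, 1989.

\bibitem{MP93} C.~L. Monma and C.~N. Potts. Analysis of heuristics for preemptive parallel machine scheduling with batch setup times. \emph{Oper. Res.} 41, 1993.

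\bibitem{P94} E.~Petrank. The hardness of approximation: gap location. \emph{Comput. Complexity} 4, 1994.

\bibitem{S15} F.~Schalekamp, R.~Sitters, S.~van der Ster, L.~Stougie, V.~Verdugo and A.~van Zuylen. Split scheduling with uniform setup times. \emph{J. Sched.} 18, 2015.

\bibitem{Si14} R.~Sitters. Polynomial time approximation schemes for the traveling repairman and other minimum latency problems. In \emph{Proc. SODA}, 2014.

\bibitem{W98} G.~J. Woeginger. A polynomial-time approximation scheme for single-machine sequencing with delivery times and sequence-independent batch set-up times. \emph{J. Sched.} 1, 1998.

\end{thebibliography}
\end{document}
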